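\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof:}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF LOCALIZATION FOR THE\\
LANDAU HAMILTONIAN WITH DELTA IMPURITIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the Landau Hamiltonian perturbed by delta functions of independent random strengths on a square lattice. Dorlas, Macris and Pul\'e proved that, in a strong enough field, its spectrum below the $N$th Landau level is pure point, the Landau levels there stay infinitely degenerate, and all other eigenfunctions decay exponentially at a uniform rate. We give a short, self-contained proof of their theorem. It rests on one operator identity and on square summable solutions of a lattice equation, and uses neither generalized eigenfunctions nor finite-volume approximations. The density of the strengths need only be bounded, and the eigenvalues between the Landau levels are shown to be simple.
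\end{abstract}

\section{Introduction}

For an electron in the plane, subject to a strong magnetic field and a random potential, localization at the edges of the Landau bands has been known since the 1990s (\cite{CH}, \cite{W}). The interior of a band is much less accessible. Point impurities on a lattice are an exception. Dorlas, Macris and Pul\'e described the whole spectrum of this model in the one-band approximation \cite{DMP1}, and then the lowest $N$ bands of the full operator \cite{DMP2}, which is formally
\begin{equation}
H=H_0+\sum_n v_n\,\delta(z-n). \tag{1.1}
\end{equation}
Here $H_0$ is the Landau Hamiltonian, $n$ runs over a square lattice and the $v_n$ are i.i.d.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{DMP2}. That theorem says that the spectrum contains a band around each Landau level and a negative half-line. It also says that, once the field exceeds a threshold depending on $N$, the spectrum below the $N$th level is almost surely pure point. In that range the Landau levels have infinite multiplicity, and the remaining eigenfunctions decay exponentially at a rate independent of the energy. We prove all these statements, with the same decay rate, under a weaker hypothesis on the distribution. The proof also shows that the remaining eigenvalues are simple.

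Point scatterers in a magnetic field are treated in \cite{G}, and the abstract theory of Krein's formula, which underlies their definition, in \cite{BGP}. Localization for random point interactions without a field is proved in \cite{BG} and \cite{HKK}. The one-band model with randomly displaced impurities is studied in \cite{PS}. The survival of the Landau levels is due to states that vanish at every impurity. In \cite{ARB}, \cite{DMP1} and \cite{DMP2} such states are built from entire functions. We obtain them by inverting a diagonally dominant Gram matrix.

We now describe the method. As in \cite{DMP2}, the randomness is placed on the diagonal of an energy-dependent lattice operator $M^E$, and the fractional moments of Aizenman and Molchanov \cite{AM} are estimated at fixed $E$. The main simplification is in the return from $M^E$ to $H$. In \cite{DMP2} this takes the Simon--Wolff theorem for $M^E$, an expansion in generalized eigenfunctions, a study of $M^\lambda$ near the real axis, and a spectral averaging argument that follows the eigenvalues of finite-volume operators. All of this is replaced by the identity
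\[
(H-\lambda)(H-i)^{-1}\gamma_\lambda w=\gamma_i(M^i)^{-1}M^\lambda w,
\]
where $\gamma_\lambda w$ is the wave function generated by charges $w_n$ at the impurities. Its proof is one line. For non-real $\lambda$ it gives spectral averaging directly in infinite volume. For real $\lambda$ it identifies the eigenfunctions, locates the bands, and turns decaying solutions of $M^Ew=\delta_n$ into pure point spectrum. There are two further savings. By estimating $w_n$ divided by the strength at $n$, we reduce the decoupling inequality to a single elementary integral, with no smoothness condition. By splitting a heat kernel integral, we bound the free Green's function in all bands at once, without Kummer functions.

Several ingredients are borrowed, although we prove each of them. Decoupling comes from \cite{AM}; for related bounds see \cite[Appendix C]{ASFH} and \cite[Lemma 2.1]{ES}. Varying one coupling to dispose of a null set of energies goes back to Kotani \cite{K}, Delyon, L\'evy and Souillard \cite{DLS}, and Simon and Wolff \cite{SW} (see also \cite{GS}). Simplicity of eigenvalues in the Anderson model is due to Simon \cite{S}. The measure-theoretic fact that ends the proof of Lemma 4.3 is classical. Jiang and Shi \cite[Lemma 3.2]{JS} prove it in the same way and use it, as we do, to obtain pure point spectrum for a lattice model. The trial functions in Lemma 3.2 are those of \cite{DMP2}.

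Section 2 constructs $H$, proves the identity above and states the theorem. Section 3 deals with the Landau levels and the bands. Section 4 contains the deterministic part of the localization proof and Section 5 the probabilistic part. The Green's function is estimated in the appendix.

\section{Definition of the Hamiltonian}

Let $\omega_n$, $n\in\ZZ[i]$, be i.i.d.\ random variables with a bounded density $\rho_0$ and with support $X=[-a,a]$. In \cite{DMP2} the density is even and differentiable on $(-a,a)$, with $\rho_0'/\rho_0\le A$ on $(0,a)$. Then $\rho_0\le\rho_0(0)e^{|A|a}$, so that case is included. Discarding a null set, we take all $\omega_n\ne0$. We write $\ell^2=\ell^2(\ZZ[i])$, with standard basis $\delta_n$, and use $\omega$ also for multiplication by $\omega_n$. Inner products are linear in the second argument.

Let $4\kappa>0$ be the field strength. On $L^2(\CC)$ let
\begin{equation}
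H_0=\frac1{8\kappa}\bigl(-i\nabla-2\kappa(-\im z,\re z)\bigr)^2-\frac12 . \tag{2.1}
\end{equation}
It is standard that $H_0=\sum_{m\in\NN_0}mP_m$, where the Landau projections have kernels
\begin{equation}
P_m(z,z')=\frac{2\kappa}\pi L_m(2\kappa|z-z'|^2)\,e^{-\kappa|z-z'|^2-2i\kappa z\wedge z'}. \tag{2.2}
\end{equation}
Here $L_m$ is the Laguerre polynomial and $z\wedge z'=\im(\bar zz')$. The magnetic translations $(T_yf)(z)=e^{-2i\kappa z\wedge y}f(z-y)$ commute with $H_0$.

For $\lambda\in\CC\setminus\NN_0$ let $G_0^\lambda=(H_0-\lambda)^{-1}$. By Proposition 6.1 in the appendix, its kernel is continuous off the diagonal, and $|G_0^\lambda(z,z')|=g_\lambda(z-z')$, where $g_\lambda$ has Gaussian decay and
\begin{equation}
e^{t|z|}g_\lambda\in L^2(\CC)\qquad\text{for all }t>0. \tag{2.3}
\end{equation}
Define $\gamma_\lambda:\ell^2\to L^2(\CC)$ by
\begin{equation}
\gamma_\lambda w=\sum_nw_nG_0^\lambda(\cdot,n),\qquad\text{so that}\qquad
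(\gamma_{\bar\lambda}^*f)_n=(G_0^\lambda f)(n). \tag{2.4}
\end{equation}
This operator is bounded by (2.3), since the Cauchy--Schwarz inequality gives $|\gamma_\lambda w(z)|^2\le C\sum_n|w_n|^2e^{2|z-n|}g_\lambda(z-n)^2$.

Let $\psi$ be the digamma function. Let $Q^\lambda$ be the bounded operator on $\ell^2$ with diagonal entries $(2\kappa/\pi)\psi(-\lambda)$ and off-diagonal entries $-G_0^\lambda(n,n')$, and put
\begin{equation}
M^\lambda=Q^\lambda-4\kappa\,\omega^{-1}\qquad\text{on }D=\{w\in\ell^2:\omega^{-1}w\in\ell^2\}. \tag{2.5}
\end{equation}
Then $M^\lambda$ is closed and $(M^\lambda)^*=M^{\bar\lambda}$. For $\lambda,\zeta\notin\NN_0$ we have
\begin{equation}
\bigl(1-(\lambda-\zeta)G_0^\zeta\bigr)\gamma_\lambda=\gamma_\zeta,\qquad
M^\zeta-M^\lambda=(\lambda-\zeta)\gamma_{\bar\zeta}^*\gamma_\lambda. \tag{2.6}
\end{equation}
The first equation, and the off-diagonal entries of the second, are the resolvent identity for $H_0$. The diagonal entries follow from $P_m(n,n)=2\kappa/\pi$ and the series \cite[6.3.16]{AS}, which gives
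\[
\psi(-\zeta)-\psi(-\lambda)=(\lambda-\zeta)\sum_{m\ge0}\frac1{(m-\zeta)(m-\lambda)}.
\]
Taking $\zeta=\bar\lambda$ in (2.6), we get
\begin{equation}
\im\la w,M^\lambda w\ra=-\im\lambda\;\|\gamma_\lambda w\|^2,\qquad w\in D. \tag{2.7}
\end{equation}

\stmt{Lemma 2.1}{\sl For $\zeta\notin\RR$ the operator $M^\zeta$ has an inverse $\Gamma^\zeta$, bounded uniformly in $\omega$, and
\begin{equation}
G^\zeta=G_0^\zeta+\gamma_\zeta\Gamma^\zeta\gamma_{\bar\zeta}^* \tag{2.8}
\end{equation}
is the resolvent of a self-adjoint operator $H$. For $\lambda\in\CC\setminus\NN_0$ and $w\in D$,}
\begin{equation}
(H-\lambda)(H-i)^{-1}\gamma_\lambda w=\gamma_i\Gamma^iM^\lambda w. \tag{2.9}
\end{equation}
\pf By (2.4), for $h\in C_c^\infty(\CC)$,
\[
\la(H_0-\bar\lambda)h,\gamma_\lambda w\ra=\sum_n\overline{h(n)}\,w_n .
\]
Thus $(H_0-\lambda)\gamma_\lambda w$ is the distribution $\sum_nw_n\delta(z-n)$, and $\gamma_\lambda w\in D(H_0)$ only if $w=0$. For finitely supported $w$ take $h=\sum_nw_nT_n\chi$, where $\chi$ is smooth, supported in $|z|<1/2$, and $\chi(0)=1$. This gives
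\[
\|w\|\le\|(H_0-\bar\lambda)\chi\|\,\|\gamma_\lambda w\|,
\]
which extends to all $w\in\ell^2$. By (2.7), $M^\zeta$ and its adjoint are therefore bounded below uniformly in $\omega$, so $\Gamma^\zeta$ exists as claimed.

The two equations (2.6) give
\begin{equation}
\bigl(1-(\lambda-\zeta)G^\zeta\bigr)\gamma_\lambda w
=\gamma_\zeta w-\gamma_\zeta\Gamma^\zeta(M^\zeta-M^\lambda)w
=\gamma_\zeta\Gamma^\zeta M^\lambda w. \tag{2.10}
\end{equation}
Let $\lambda\notin\RR$. Since $(\lambda-\zeta)\gamma_{\bar\zeta}^*G_0^\lambda=\gamma_{\bar\lambda}^*-\gamma_{\bar\zeta}^*$, we also have
\[
\bigl(1-(\lambda-\zeta)G^\zeta\bigr)G_0^\lambda f=G^\zeta f-\gamma_\zeta\Gamma^\zeta\gamma_{\bar\lambda}^*f.
\]
Adding (2.10) with $w=\Gamma^\lambda\gamma_{\bar\lambda}^*f$ yields $G^\lambda-G^\zeta=(\lambda-\zeta)G^\zeta G^\lambda$. Moreover $(G^\zeta)^*=G^{\bar\zeta}$, and $G^\zeta$ is injective because the ranges of $G_0^\zeta$ and $\gamma_\zeta$ meet only in $0$. Hence $H=\zeta+(G^\zeta)^{-1}$ is independent of $\zeta$ and self-adjoint. Equation (2.9) is (2.10) with $\zeta=i$.
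\done

Formula (2.8) is the resolvent of the Hamiltonian of \cite{DMP2}, where $\gamma_{\bar\zeta}^*$ is called $U_\zeta$, so the two operators coincide. We can now state the theorem. Part (a) is Lemma 3.2, part (c) is Lemma 3.1, and parts (b) and (d) are Theorem 5.5.

\stmt{Theorem 2.2}{\sl

\noindent (a) For every $\kappa>0$, with probability one, $\sigma(H)$ contains an interval around each Landau level $m\in\NN_0$ and a half-line $(-\infty,E_*]$ with $E_*<0$.

\noindent For each $N\in\NN$ there is $\kappa_0>0$ such that for $\kappa>\kappa_0$, with probability one,

\noindent (b) $\sigma_{\rm cont}(H)\cap(-\infty,N)=\emptyset$;

\noindent (c) each $m\in\NN_0$ with $m<N$ is an eigenvalue of infinite multiplicity;

\noindent (d) each eigenvalue in $(-\infty,N)\setminus\NN_0$ is simple, and its eigenfunction $\phi$ satisfies $e^{\kappa|z|/4}\phi\in L^2(\CC)$. In particular, for every compact $K\subset\CC$,}
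\[
\int_K|\phi(z-z')|^2\,dz'\le C_{\phi,K}\,e^{-\kappa|z|/2}.
\]

\section{The Spectrum}

We first show that the low Landau levels remain infinitely degenerate, and then locate the bands.

\stmt{Lemma 3.1}{\sl Given $N$, if $\kappa$ is large enough then, for every $\omega$, each $m\in\{0,\dots,N\}$ is an eigenvalue of $H$ of infinite multiplicity.}
\pf Consider the finer lattice $\Lambda=\frac12\ZZ[i]$ and the vectors $e_y=P_m(\cdot,y)$, $y\in\Lambda$. For $\phi$ in the range of $P_m$ we have $\phi(y)=\la e_y,\phi\ra$. The Gram matrix $\mathcal G(y,y')=P_m(y,y')$ has diagonal entries $2\kappa/\pi$. By (6.1) the moduli of the other entries in a row sum to at most
\[
\frac{2\kappa}\pi\,5^N\sum_{y\in\Lambda\setminus\{0\}}e^{-\kappa|y|^2/2}\le\frac\kappa\pi
\]
for large $\kappa$. So $\mathcal G$ is bounded and invertible on $\ell^2(\Lambda)$. The function $\phi_y=\sum_{y'}\mathcal G^{-1}(y',y)e_{y'}$ lies in the range of $P_m$, equals $1$ at $y$, and vanishes on the rest of $\Lambda$. The $\phi_y$ with $y\notin\ZZ[i]$ are thus linearly independent and vanish on $\ZZ[i]$. For them $\gamma_{-i}^*\phi_y=0$ by (2.4), and (2.8) gives $G^i\phi_y=(m-i)^{-1}\phi_y$.
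\done

For real $E\notin\NN_0$ we write $\eta=\eta(E)=\psi(-E)/2\pi$, so that
\begin{equation}
M^E(n,n)=4\kappa(\eta-1/\omega_n). \tag{3.1}
\end{equation}
Since $|\eta|\to\infty$ as $E$ tends to a Landau level or to $-\infty$, and $\sigma(H)$ is closed, the next lemma proves (a).

\stmt{Lemma 3.2}{\sl With probability one, $\sigma(H)$ contains every $E\in\RR\setminus\NN_0$ with $|\eta(E)|\ge1/a$.}
\pf By independence, almost surely every finite pattern of values in $X$ is approximated arbitrarily well by translates of $\omega$. (It is enough to check countably many patterns.) Fix such an $\omega$ and let $|\eta|\ge1/a$. There are sites $n_k$ such that $\omega_{n_k}\to1/\eta$ and $\omega_{n_k+n}\to0$ for each $n\ne0$. By dominated convergence,
\[
\|\omega M^E\delta_{n_k}\|^2=16\kappa^2|\eta\omega_{n_k}-1|^2+\sum_{n\ne0}\omega_{n_k+n}^2\,g_E(n)^2\longrightarrow0.
\]
From (2.5), $4\kappa\Gamma^i=(\Gamma^iQ^i-1)\omega$. Hence $\Gamma^iM^E\delta_{n_k}\to0$, and (2.9) gives $(H-E)(H-i)^{-1}\gamma_E\delta_{n_k}\to0$. Since $\|\gamma_E\delta_{n_k}\|=\|g_E\|>0$, it follows that $E\in\sigma(H)$.
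\done

\section{Eigenfunctions of $H$}

In this section $\omega$ is fixed. We show that decaying solutions of a lattice equation determine both the spectral type and the eigenfunctions of $H$.

\stmt{Definition}{\sl A vector $w\in\ell^2$ is localized if $\sum_ne^{\kappa|n|/4}|w_n|<\infty$. An energy $E\in\RR\setminus\NN_0$ is regular for $\omega$ if, for every site $j$, the equation $M^Ew=\delta_j$ has a localized solution $w\in D$.}

\stmt{Proposition 4.1}{\sl For $E\in\RR\setminus\NN_0$, $\gamma_E$ maps $\ker M^E$ bijectively onto $\ker(H-E)$. If $v$ is localized, then $e^{\kappa|z|/4}\gamma_Ev\in L^2(\CC)$.}
\pf The operators $\gamma_E$ and $\gamma_i\Gamma^i$ are injective. So (2.9) shows that, for $v\in D$, $\gamma_Ev\in\ker(H-E)$ if and only if $M^Ev=0$. Now let $H\phi=E\phi$ and put $v=(E-i)\Gamma^i\gamma_{-i}^*\phi\in D$. The equation $\phi=(E-i)G^i\phi$ and (2.6) give
\[
\bigl(1-(E-i)G_0^i\bigr)\phi=\gamma_iv=\bigl(1-(E-i)G_0^i\bigr)\gamma_Ev .
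\]
As $E$ is not an eigenvalue of $H_0$, we get $\phi=\gamma_Ev$. Finally, by the triangle inequality and (2.3),
\[
\|e^{\kappa|z|/4}\gamma_Ev\|\le\|e^{\kappa|z|/4}g_E\|\sum_ne^{\kappa|n|/4}|v_n|<\infty
\]
for localized $v$.
\done

Let $\mu_n=\mu_n^\omega$ be the spectral measure of $H$ in the vector
\[
f_n=\gamma_i\Gamma^i\delta_n .
\]
These measures detect all the spectrum outside the Landau levels.

\stmt{Lemma 4.2}{\sl If $\Delta\subset\RR\setminus\NN_0$ is a Borel set and $\mu_n(\Delta)=0$ for all $n$, then the spectral projection $\Pi=\mathbf 1_\Delta(H)$ vanishes.}
\pf The hypothesis says that $\Pi\gamma_i\Gamma^i=0$. By (2.8),
\[
G^i\Pi P_m=\Pi G^iP_m=\Pi G_0^iP_m=(m-i)^{-1}\Pi P_m .
\]
So the range of $\Pi P_m$ lies in $\ker(H-m)$. Since $m\notin\Delta$, this forces $\Pi P_m=0$. Now sum over $m$.
\done

\stmt{Lemma 4.3}{\sl Let $\omega'$ agree with $\omega$ except possibly at the site $n$. Let $R$ be the set of energies regular for $\omega'$, and let $H=H(\omega)$.

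\noindent (i) Each eigenvalue of $H$ in $R$ is simple, and its eigenfunction $\phi$ satisfies $e^{\kappa|z|/4}\phi\in L^2(\CC)$.

\noindent (ii) The points of $R$ that are not eigenvalues of $H$ form a $\mu_n$-null set.}
\pf Let $E\in R$ and $M'=M^E(\omega')$. Then $M^Ev=M'v+tv_n\delta_n$ for some real $t$. Choose a localized $w$ with $M'w=\delta_n$. The self-adjoint operator $M'$ has dense range, so it is injective. If $M^Ev=0$, then $M'(v+tv_nw)=0$, and hence $v$ is a multiple of $w$. With Proposition 4.1 this proves (i).

Next, $M^Ew=c\,\delta_n$ with $c=1+tw_n$. If $E$ is not an eigenvalue of $H$, then $c\ne0$ by Proposition 4.1. In that case (2.9) gives $f_n=(H-E)u$ with $u=c^{-1}(H-i)^{-1}\gamma_Ew$. Therefore $\mu_n([E-\epsilon,E+\epsilon])\le\epsilon^2\|u\|^2$, and $E$ belongs to one of the sets
\[
R_p=\{E\in[-p,p]:\ \mu_n([E-\epsilon,E+\epsilon])\le p\epsilon^2\text{ for all }\epsilon>0\},\qquad p\in\NN.
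\]
Cut $[-p,p]$ into $2pk$ intervals of length $1/k$. Each one that meets $R_p$ has measure at most $p/k^2$. So $R_p$ has outer measure at most $2p^2/k$ for every $k$, and is null.
\done

\section{Fractional Moments and Localization}

Two things remain to be shown: that almost every energy below $N$ is regular, and that $\mu_n$ almost surely gives no weight to a Lebesgue null set that does not depend on $\omega_n$. We begin with the decoupling inequality. Put $c_0=7a\|\rho_0\|_\infty$, and note that $c_0\ge7/2$.

\stmt{Lemma 5.1 (Decoupling)}{\sl For all $\eta,\theta\in\CC$,}
\begin{equation}
(1+a|\eta|)^{1/2}\;\EE\,|1-\theta\omega_0|^{-1/2}\le c_0^2\;\EE\left|\frac{1-\eta\omega_0}{1-\theta\omega_0}\right|^{1/2}. \tag{5.1}
\end{equation}
\pf We claim that, for every $\theta\in\CC$,
\begin{equation}
\EE\,|1-\theta\omega_0|^{-1/2}\le c_0(1+a|\theta|)^{-1/2}. \tag{5.2}
\end{equation}
If $a|\theta|\le1/2$, this holds because $|1-\theta\omega_0|\ge1/2\ge(1+a|\theta|)/3$. Otherwise $1+a|\theta|\le3a|\theta|$, and (5.2) follows since its left side is at most
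\[
\|\rho_0\|_\infty|\theta|^{-1/2}\int_{-a}^a|t|^{-1/2}dt=4a\|\rho_0\|_\infty(a|\theta|)^{-1/2}.
\]
Now use $|1-\theta\omega_0|\le1+a|\theta|$ and Jensen's inequality:
\[
\EE\left|\frac{1-\eta\omega_0}{1-\theta\omega_0}\right|^{1/2}\ge(1+a|\theta|)^{-1/2}\bigl(\EE\,|1-\eta\omega_0|^{-1/2}\bigr)^{-1}.
\]
Applying (5.2) to each of the two factors gives (5.1).
\done

\stmt{Lemma 5.2}{\sl Let $L$ be either $M^\lambda$ with $\im\lambda>0$, or $M^E-i\epsilon$ with $E\in\RR\setminus\NN_0$ and $\epsilon>0$. Then
\begin{equation}
L^{-1}(n,j)=\frac\alpha{\beta-4\kappa/\omega_n}, \tag{5.3}
\end{equation}
where $\alpha$ and $\beta$ do not depend on $\omega_n$, $\im\beta<0$, and $\alpha=1$ if $j=n$.}
\pf Let $L'$ be $L$ with $\omega_n$ replaced by $a$, and let $b=L'^{-1}(n,n)$. Since $\im\la w,L'w\ra<0$ for $w\ne0$, we have $\im b>0$. The resolvent identity gives $L'^{-1}(n,j)=(1+tb)L^{-1}(n,j)$ with $t=4\kappa/a-4\kappa/\omega_n$. Take $\alpha=L'^{-1}(n,j)/b$ and $\beta=1/b+4\kappa/a$.
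\done

The inverses in this lemma are strongly continuous in $\omega$ (in the product topology) and in the energy. Indeed, they are locally uniformly bounded, and the finitely supported vectors form a common core on which $L$ is continuous. By (2.8), $\mu_n^\omega$ is then weakly continuous in $\omega$. This justifies the uses of Fubini's theorem below.

Fix $N\in\NN$, put $I=(-\infty,N)\setminus\NN_0$, and write $|\cdot|$ also for Lebesgue measure.

\stmt{Lemma 5.3}{\sl There is $\kappa_0$ such that for $\kappa>\kappa_0$ the following holds. There are sets $\mathcal B(\omega)\subset I$, with $\{(\omega,E):E\in\mathcal B(\omega)\}$ measurable, such that $\EE|\mathcal B(\omega)|=0$ and every $E\in I\setminus\mathcal B(\omega)$ is regular for $\omega$.}
\pf Let $\kappa\ge1$. The constants $C_1,C_2$ below depend only on $N$ and $\rho_0$. Since $\psi(-E)$ has a pole at each Landau level, $\operatorname{dist}(E,\NN_0)^{-1}$ is bounded on $I$ by a multiple of $1+a|\eta(E)|$. Thus (6.2) gives
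\begin{equation}
|G_0^E(n,n')|\le C_1\kappa(1+a|\eta|)\,e^{-\kappa|n-n'|^2/2},\qquad E\in I,\ n\ne n'. \tag{5.4}
\end{equation}

Fix $E\in I$, $\epsilon>0$ and a site $j$, and set
\[
w=(M^E-i\epsilon)^{-1}\delta_j,\qquad x_n=w_n/\omega_n,\qquad F(n)=\EE|x_n|^{1/2}.
\]
The function $F$ is bounded, because $4\kappa x=(Q^E-i\epsilon)w-\delta_j$ and $\|w\|\le1/\epsilon$. By (3.1) the $n$th row of the equation for $w$ is
\[
\bigl(4\kappa(\eta-1/\omega_n)-i\epsilon\bigr)w_n=\delta_{nj}+\sum_{n'\ne n}G_0^E(n,n')w_{n'}.
\]
Since $\eta$ is real and $|w_{n'}|\le a|x_{n'}|$, this implies
\begin{equation}
4\kappa|1-\eta\omega_n|\,|x_n|\le\delta_{nj}+a\sum_{n'\ne n}|G_0^E(n,n')|\,|x_{n'}|. \tag{5.5}
\end{equation}
By (5.3), $x_n=\alpha'/(1-\theta\omega_n)$ with $\alpha'$ and $\theta$ independent of $\omega_n$. So Lemma 5.1, applied with the other variables fixed, gives
\[
(1+a|\eta|)^{1/2}F(n)\le c_0^2\,\EE|(1-\eta\omega_n)x_n|^{1/2}.
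\]
Take square roots in (5.5), use their subadditivity, and insert (5.4). The factor $1+a|\eta|$, which diverges at the Landau levels, cancels, and we obtain
\[
F\le c_0^2\delta_j+WF,\qquad (WF)(n)=C_2\sum_{n'\ne n}e^{-\kappa|n-n'|^2/4}F(n').
\]
Choose $\kappa_0\ge1$ so that $C_2\sum_{n\ne0}e^{-\kappa_0|n|^2/8}\le1/2$. For $\kappa>\kappa_0$ the operator $W$ has norm at most $1/2$, both on $\ell^\infty$ and on $\ell^1$ with the weight $e^{\kappa|n-j|/8}$. Iteration in $\ell^\infty$ gives $F\le c_0^2\sum_{k\ge0}W^k\delta_j$. The weighted bound then gives
\begin{equation}
\EE\,S_j(E,\epsilon)\le2c_0^2\sqrt a,\qquad\text{where}\quad S_j(E,\epsilon)=\sum_ne^{\kappa|n-j|/8}|w_n|^{1/2}. \tag{5.6}
\end{equation}

Let $\mathcal B(\omega)$ be the set of $E\in I$ such that $\liminf_{k\to\infty}S_j(E,1/k)=\infty$ for some $j$. By (5.6) and Fatou's lemma, each fixed $E$ lies in $\mathcal B(\omega)$ with probability zero. Hence $\EE|\mathcal B(\omega)|=0$.

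Finally, let $E\in I\setminus\mathcal B(\omega)$ and $w^{(k)}=(M^E-i/k)^{-1}\delta_j$. The sums $\sum_ne^{\kappa|n-j|/4}|w^{(k)}_n|\le S_j(E,1/k)^2$ are bounded along a subsequence. A further subsequence converges in $\ell^2$ to a localized vector $w$, and along it $M^Ew^{(k)}=\delta_j+iw^{(k)}/k\to\delta_j$. As $M^E$ is closed, $w\in D$ and $M^Ew=\delta_j$.
\done

Let $\EE_n$ denote the expectation over $\omega_n$ alone.

\stmt{Lemma 5.4 (Spectral averaging)}{\sl For every Borel set $\Delta\subset\RR$ we have $\EE_n\,\mu_n(\Delta)\le c_1|\Delta|$, where $c_1=\pi a^2\|\rho_0\|_\infty/(4\kappa)$.}
\pf It suffices to treat $\Delta=[E-\epsilon,E+\epsilon]$. Let $\lambda=E+i\epsilon$ and $w=\Gamma^\lambda\delta_n$. By (2.9), $\gamma_\lambda w=(H-i)(H-\lambda)^{-1}f_n$. Hence, by (2.7),
\[
\im\Gamma^\lambda(n,n)=\epsilon\|\gamma_\lambda w\|^2=\epsilon\int\frac{1+t^2}{|t-\lambda|^2}\,d\mu_n(t)\ge\frac{\mu_n(\Delta)}{|\Delta|}.
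\]
The variable $4\kappa/\omega_n$ has a density bounded by $c_1/\pi$. So (5.3) gives
\[
\EE_n\im\Gamma^\lambda(n,n)\le\frac{c_1}\pi\int_\RR\frac{|\im\beta|}{|\beta-u|^2}\,du=c_1 ,
\]
as required.
\done

We can now complete the proof of Theorem 2.2.

\stmt{Theorem 5.5}{\sl Let $\kappa_0$ be as in Lemma 5.3. For $\kappa>\kappa_0$, statements (b) and (d) of Theorem 2.2 hold with probability one.}
\pf Fix $n$, and let $\omega'$ be $\omega$ with $\omega_n$ replaced by an independent copy. Then $\omega'$ has the same law as $\omega$ and is independent of $\omega_n$. Conditioning on $\omega'$ and using Lemmas 5.4 and 5.3, we get
\[
\EE\,\mu_n^\omega(\mathcal B(\omega'))\le c_1\,\EE|\mathcal B(\omega')|=0.
\]
So for almost every $\omega$, and for every $n$, there is a configuration $\omega^{(n)}$ that agrees with $\omega$ away from $n$ and satisfies $\mu_n^\omega(\mathcal B(\omega^{(n)}))=0$. Fix such an $\omega$, and let $\Sigma$ be the countable set of eigenvalues of $H$.

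Every point of $I\setminus\mathcal B(\omega^{(n)})$ is regular for $\omega^{(n)}$. Therefore Lemma 4.3(ii) gives $\mu_n(I\setminus\Sigma)=0$ for all $n$, and Lemma 4.2 gives $\mathbf 1_{I\setminus\Sigma}(H)=0$. The spectral measure of $H$ in $(-\infty,N)$ is thus carried by the countable set $\Sigma\cup\NN_0$. This proves (b).

If $E\in\Sigma\cap I$, then $\mu_n(\{E\})>0$ for some $n$, by Lemma 4.2. Hence $E\notin\mathcal B(\omega^{(n)})$. By Lemma 4.3(i), $E$ is simple and its eigenfunction satisfies $e^{\kappa|z|/4}\phi\in L^2(\CC)$. If $K$ lies in the disc $|z'|\le r_0$, it follows that
\[
\int_K|\phi(z-z')|^2dz'\le e^{-\kappa(|z|-r_0)/2}\,\|e^{\kappa|\cdot|/4}\phi\|^2 .
\]
This proves (d).
\done

\section{Appendix. A Bound for the Green's Function}

We use two standard formulas for the Laguerre polynomials \cite[22.3.9, 22.9.15]{AS}:
\[
L_m(r)=\sum_{k=0}^m\binom mk\frac{(-r)^k}{k!},\qquad
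\sum_{m\ge0}t^mL_m(r)=\frac{e^{-rt/(1-t)}}{1-t}\quad(0<t<1).
\]

\stmt{Proposition 6.1}{\sl Write $r=2\kappa|z-z'|^2$. For all $m\in\NN_0$,
\begin{equation}
|P_m(z,z')|\le\frac{2\kappa}\pi\,5^me^{-r/4}. \tag{6.1}
\end{equation}
For $\lambda\notin\NN_0$ the kernel $G_0^\lambda(z,z')$ is continuous off the diagonal, and its modulus is a function of $r$. If $\re\lambda\le N$, $N\in\NN$, then
\begin{equation}
|G_0^\lambda(z,z')|\le C_N\,\kappa\left(\frac1{\operatorname{dist}(\lambda,\NN_0)}+r^{-1/4}\right)e^{-r/4}, \tag{6.2}
\end{equation}
where $C_N$ depends only on $N$.}
\pf Since $r^k/k!\le4^ke^{r/4}$, we have $|L_m(r)|\le5^me^{r/4}$. With (2.2) this gives (6.1). Next, for every $m$,
\[
\frac1{m-\lambda}=\frac{10^{\lambda-m}}{m-\lambda}+\int_{1/10}^1t^{m-\lambda-1}\,dt .
\]
Multiply by $P_m$, sum over $m$, and use the generating function. The result is
\[
G_0^\lambda(z,z')=P_0(z,z')\left[\sum_{m\ge0}\frac{10^{\lambda-m}}{m-\lambda}L_m(r)+\int_{1/10}^1t^{-\lambda-1}\,\frac{e^{-rt/(1-t)}}{1-t}\,dt\right].
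\]
The bracket is a continuous function of $r>0$. The sum is at most $2\cdot10^Ne^{r/4}/\operatorname{dist}(\lambda,\NN_0)$ in modulus. After the substitution $u=t/(1-t)$, the integral is at most
\[
10^{N+1}\int_0^\infty\frac{e^{-ru}}{1+u}\,du\le10^{N+1}\int_0^\infty e^{-ru}u^{-3/4}\,du\le4\cdot10^{N+1}r^{-1/4}.
\]
Since $|P_0(z,z')|=(2\kappa/\pi)e^{-r/2}$, (6.2) follows.
\done

\end{document}
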